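\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mat}{\mathrm{Mat}(n\times n,\C)}
\newcommand{\GL}{\mathrm{GL}(n,\C)}

\title[Similarity of holomorphic matrices on Stein curves]
{On the similarity of holomorphic matrices on Stein curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 32E10, 47A56, 15A21.}
\thanks{Keywords: holomorphic matrices, similarity, Stein curves, Cousin problem.}

\begin{document}

\begin{abstract}
By a theorem of J.~Leiterer, due to R.~Guralnick in the smooth case, local holomorphic
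similarity of two holomorphic matrices on a one-dimensional Stein space implies global
holomorphic similarity. We give a short proof, which reduces the theorem to one scalar
Cousin problem on the curve of eigenvalues of an auxiliary matrix. It rests on Cartan's
Theorem~B and the exponential sequence, and it needs neither Guralnick's theorem nor a
non-abelian Oka principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced complex space. We write $\Mat$ for the complex matrices with $n$ rows
and $n$ columns, and $\GL$ for the invertible ones.

\begin{defn}
Let $A,B:X\to\Mat$ be holomorphic and let $U\subseteq X$ be open. We say that $A$ and $B$
are {\bf holomorphically similar on $U$} if $AH=HB$ on $U$ for some holomorphic
$H:U\to\GL$. If $U=X$, the similarity is called {\bf global}. If $X$ is covered by open
sets on which $A$ and $B$ are holomorphically similar, we call them
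{\bf locally holomorphically similar}.
\end{defn}

The passage from local to global similarity goes back to R.~Guralnick \cite{Gu}.

\begin{thm}\label{smooth}
On a connected noncompact Riemann surface, local holomorphic similarity implies global
holomorphic similarity.
\end{thm}

J.~Leiterer \cite{Le1}, \cite[Theorem 1.3]{Le2} removed the smoothness assumption.

\begin{thm}\label{main}
Let $X$ be a Stein space of dimension one, with arbitrary singularities. If the holomorphic
maps $A,B:X\to\Mat$ are locally holomorphically similar, then there is a holomorphic map
$H:X\to\GL$ such that $B=H^{-1}AH$ on $X$.
\end{thm}

Guralnick's argument is algebraic and relies on the Bezout property of the ring of
holomorphic functions, which can fail on a singular curve. The proofs of
Theorem~\ref{main} known to us all use a non-abelian Oka principle. In \cite{Le2},
Grauert's theorem on vector bundles \cite{Gr} and Theorem~\ref{smooth} are applied on the
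normalization of $X$. The result is modified by cut-off functions so that it descends to
$X$, and holomorphy is then restored by the Oka principle of Forster and Ramspott
\cite{FR}. In \cite{Le1} and \cite{Le3}, the same Oka principle is combined with a longer
topological construction, which replaces Theorem~\ref{smooth}. A further proof, outlined by
F.~Forstneri\v c \cite[Theorem 6.14.9]{Fc}, uses his Oka principle for sections of branched
holomorphic maps.

In this paper we prove Theorem~\ref{main}, and with it Theorem~\ref{smooth}, without any of
these tools. By interpolation on discrete sets we find holomorphic matrices $P$ and $Q$ on
$X$ with
\[
AP=PB,\qquad BQ=QA,
\]
such that at each point at least one of them is invertible (Section~\ref{proof}). Thus $P$
and $Q^{-1}$ are two similarities whose domains cover $X$, and they differ by the
\emph{single} matrix $T=QP$. To glue them, we do not need the whole commutant of $B$, but
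only the commutative algebra of functions of $T$. In this algebra the gluing is a scalar
problem on the curve $\det(tI-T)=0$ (Section~\ref{factor}), and it is solved by the
exponential sequence (Section~\ref{sheaves}).

The ingredients have well-known antecedents. Choosing a homomorphism which is invertible at
prescribed places is a standard device for locally isomorphic lattices, as in Roiter's lemma
\cite[\S 31]{CR}. Similarity classes were related to ideal classes by Latimer and MacDuffee
\cite{LM}; for the geometric version, in terms of spectral curves, see \cite{BNR}.
Section~\ref{sheaves} is the classical treatment of the second Cousin problem \cite{Se}.
The use of the normalization for its topological part follows a suggestion of J.~Ruppenthal
recorded in \cite[Remark 5.3]{Le2}. What we have not found in the literature is the
reduction of the theorem to the spectral curve of $QP$. The results of \cite{Le2} on Stein
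spaces of higher dimension are not considered here.

\section{Notations and standard facts}\label{facts}

Complex spaces are reduced, and $\cO_M$ is the structure sheaf of the complex space $M$.
For a sheaf of rings $\cR$, the sheaf of its units is denoted by $\cR^*$. The unit matrix
is $I$. A {\bf discrete} subset of $M$ is always understood to be closed in $M$.

Besides the elementary theory of coherent sheaves and analytic sets, we use the following
textbook facts. For (A)--(C), see \cite{GR1} and \cite{GR2}.

\begin{itemize}
\item[(A)] (Theorem B.) If $M$ is Stein and $\mathcal F$ is a coherent sheaf on $M$, then
$H^1(M,\mathcal F)=0$. Hence, if $\mathcal G\subseteq\mathcal F$ is a coherent subsheaf,
each global section of $\mathcal F/\mathcal G$ lifts to a global section of $\mathcal F$.

\item[(B)] (Normalization.) If $Y$ is a complex space with $\dim Y\le1$, then there is a
proper holomorphic surjection $\nu:\widetilde Y\to Y$ with finite fibers, which is
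biholomorphic over the complement of a discrete set, and such that each connected component
of $\widetilde Y$ is a point or a Riemann surface.

\item[(C)] On a complex space, locally uniform limits of holomorphic functions are
holomorphic.

\item[(D)] A connected noncompact Riemann surface $S$ has the homotopy type of a graph. In
particular, $H^2(S,\Z)=0$.
\end{itemize}

\section{Preparations concerning sheaves}\label{sheaves}

Let $M$ be a Stein space, and let $\chi$ be a holomorphic function on $M$ whose zero set
$Y$ has dimension at most one. Set
\begin{equation}\label{R}
\cR=(\cO_M/\chi\cO_M)\big\vert_Y .
\end{equation}
This sheaf of rings may contain nilpotent elements. Still, a germ in $\cR_y$ has a
well-defined value at $y$, and it is a unit if and only if this value is not zero. The
following lemma is well known; we include the proof.

\begin{lem}\label{cousin}
$H^1(Y,\cR^*)=0$.
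\end{lem}

\begin{proof}
We first show that $H^2(Y,\Z)=0$ (this also follows from \cite{H}). Let
$\nu:\widetilde Y\to Y$ be as in (B). The holomorphic functions on $M$ separate points and
$\nu$ has finite fibers, so no component of $\widetilde Y$ is a compact Riemann surface.
Since $\nu$ is a finite map, $\nu_*$ is exact and preserves cohomology. Hence, by (D),
\[
H^2(Y,\nu_*\Z)=H^2(\widetilde Y,\Z)=0 .
\]
The natural map $\Z\to\nu_*\Z$ is injective, and its cokernel $\mathcal S$ is supported on
a discrete set, so that $H^1(Y,\mathcal S)=0$. The exact sequence
$H^1(Y,\mathcal S)\to H^2(Y,\Z)\to H^2(Y,\nu_*\Z)$ now gives $H^2(Y,\Z)=0$.

Next, let $y\in Y$ and $\varphi\in\cO_{M,y}$. Then
\[
e^{2\pi i\varphi}\in 1+\chi\cO_{M,y}\quad\Longleftrightarrow\quad
\varphi\in\Z+\chi\cO_{M,y}.
\]
Indeed, either side implies that $k:=\varphi(y)$ is an integer, and then
$e^{2\pi i\varphi}-1$ is the product of $\varphi-k$ and a unit. Moreover, each unit of
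$\cO_{M,y}$ has a logarithm. Therefore $\varphi\mapsto e^{2\pi i\varphi}$ induces an exact
sequence $0\to\Z\to\cR\to\cR^*\to1$ of sheaves on $Y$, and hence an exact sequence
\[
H^1(Y,\cR)\longrightarrow H^1(Y,\cR^*)\longrightarrow H^2(Y,\Z)=0 .
\]
The first group equals $H^1(M,\cO_M/\chi\cO_M)$, which vanishes by (A).
\end{proof}

\section{A factorization lemma}\label{factor}

\begin{lem}\label{fac}
Let $X$ be a one-dimensional Stein space, let $U,V$ be open sets with $X=U\cup V$, and let
$T:X\to\Mat$ be holomorphic and invertible at each point of $U\cap V$. Then there are
holomorphic maps $F,G:X\to\Mat$ such that
\begin{itemize}
\item[(i)] $T=GF$ on $X$;
\item[(ii)] $F$ is invertible on $U$, and $G$ is invertible on $V$;
\item[(iii)] for each $\zeta\in X$, every matrix which commutes with $T(\zeta)$ also
commutes with $F(\zeta)$ and $G(\zeta)$.
\end{itemize}
\end{lem}

\begin{proof}
On the Stein space $M=X\times\C$, with points $(\zeta,t)$, consider
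\[
\chi(\zeta,t)=\det\big(tI-T(\zeta)\big),\qquad Y=\{\chi=0\}.
\]
The projection $Y\to X$ has finite fibers. Hence $\dim Y\le 1$, and $Y$ is nowhere dense in
$M$. Let $\cR$ be given by \eqref{R}, and let $Y_U$ and $Y_V$ be the parts of $Y$ over $U$
and $V$. We first factorize the function $t$ modulo $\chi$, and then substitute $T$
for~$t$.

Over $U\cap V$, zero is not an eigenvalue of $T$, so $t$ defines a section of $\cR^*$ over
$Y_U\cap Y_V$. By Lemma~\ref{cousin} and the Mayer--Vietoris sequence,
\[
t=gf\quad\text{on }Y_U\cap Y_V,\qquad\text{with}\quad f\in\cR^*(Y_U),\quad g\in\cR^*(Y_V).
\]
Setting $f=tg^{-1}$ on $Y_V$ and $g=tf^{-1}$ on $Y_U$, we extend $f$ and $g$ to global
sections of $\cR$ with $t=gf$. By (A), they lift to holomorphic functions on $M$, which we
again call $f$ and $g$. Then $t-gf$ is locally a multiple of $\chi$. The local quotients
are unique, because $Y$ is nowhere dense, so they define a holomorphic function $h$ on $M$.
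Thus
\begin{equation}\label{scalar}
t=gf+h\chi\ \text{ on }M,\qquad f\ne0\ \text{ on }Y_U,\qquad g\ne0\ \text{ on }Y_V .
\end{equation}

Each holomorphic function $\varphi$ on $M$ has an expansion
$\varphi(\zeta,t)=\sum_{k\ge0}\varphi_k(\zeta)t^k$ with holomorphic $\varphi_k$. Define
\[
\varphi[T](\zeta)=\sum_{k\ge0}\varphi_k(\zeta)\,T(\zeta)^k,\qquad\zeta\in X.
\]
By Cauchy's estimates the series converges locally uniformly, so $\varphi[T]$ is
holomorphic by (C). The map $\varphi\mapsto\varphi[T]$ is a ring homomorphism. It sends $t$
to $T$ and, by the Cayley--Hamilton theorem, $\chi$ to $0$.

Set $F=f[T]$ and $G=g[T]$. Then (i) follows from the equation in \eqref{scalar}, and (iii)
is clear from the series. Putting $T(\zeta)$ in triangular form, we see that the
eigenvalues of $\varphi[T](\zeta)$ are the numbers $\varphi(\zeta,\lambda)$ with
$(\zeta,\lambda)\in Y$. So (ii) follows from the other two assertions in \eqref{scalar}.
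\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lem}\label{interp}
Let $X$ be a Stein space, let $A,B:X\to\Mat$ be holomorphic and locally holomorphically
similar, and let $D\subseteq X$ be discrete. Then there is a holomorphic map $P:X\to\Mat$
which satisfies $AP=PB$ on $X$ and is invertible at each point of $D$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the kernel of the endomorphism $\Theta\mapsto A\Theta-\Theta B$ of
$\cO_X^{n\times n}$, and let $\mathcal I$ be the ideal sheaf of $D$. The sheaves
$\mathcal K$ and $\mathcal I\mathcal K$ are coherent. By hypothesis, for each $\xi\in D$
there is a germ $H_\xi\in\mathcal K_\xi$ with $H_\xi(\xi)\in\GL$. Since
$\mathcal K/\mathcal I\mathcal K$ is supported on the discrete set $D$, these germs define
a global section of $\mathcal K/\mathcal I\mathcal K$. By (A), it lifts to a global section
$P$ of $\mathcal K$, and $P(\xi)=H_\xi(\xi)$ for all $\xi\in D$.
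\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a point in each irreducible component of $X$. These points form a discrete set,
because the family of components is locally finite. Lemma~\ref{interp} gives a holomorphic
$P:X\to\Mat$ with $AP=PB$ such that $\det P$ does not vanish identically on any irreducible
component. As $\dim X=1$, the set $Z=\{\det P=0\}$ is discrete. We apply
Lemma~\ref{interp} once more, with $A$ and $B$ interchanged, and get a holomorphic
$Q:X\to\Mat$ with $BQ=QA$ which is invertible on $Z$. Then the open sets
\[
U=\{\det P\ne0\}\quad\text{and}\quad V=\{\det Q\ne0\}
\]
cover $X$. The matrix $T=QP$ is invertible on $U\cap V$, and it commutes with $B$, since
$BQP=QAP=QPB$. By Lemma~\ref{fac},
\[
QP=GF,
\]
where $F$ and $G$ are holomorphic and commute with $B$, $F$ is invertible on $U$, and $G$
is invertible on $V$. On $U\cap V$ this equation says that $PF^{-1}=Q^{-1}G$. Hence
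\[
H=\begin{cases}PF^{-1}&\text{on }U,\\ Q^{-1}G&\text{on }V\end{cases}
\]
is a well-defined holomorphic map from $X$ to $\GL$. Finally,
\[
AH=PBF^{-1}=HB\ \text{ on }U,\qquad AH=Q^{-1}BG=HB\ \text{ on }V.\qedhere
\]
\end{proof}

\begin{rem}
The same proof applies to simultaneous similarity of two finite families $A_1,\dots,A_m$
and $B_1,\dots,B_m$. In Lemma~\ref{interp} one takes for $\mathcal K$ the common kernel of
the maps $\Theta\mapsto A_j\Theta-\Theta B_j$. Then $T=QP$ commutes with every $B_j$, and
so do $F$ and $G$.
\end{rem}

\end{document}
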